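# An Asymptotically Lossless $n$-to-1 Bidder Reduction and the Cost of Dominant Strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a reduction from $k$-item $n$-bidder auctions to 1-bidder auctions, called *Plan Matching*. Its output is dominant-strategy incentive compatible (DSIC), and its loss vanishes as the supply grows, uniformly in $n$ and $k$. Suppose that bidders are independent and that every item has at least $B$ copies. First, Bayesian incentive compatible (BIC) mechanisms earn at most $1+O(1/\sqrt B)$ times the optimal DSIC revenue. This holds for additive bidders whose item values are arbitrarily correlated, and for XOS bidders with independent items. Second, the rate is tight, already for two items with i.i.d. values, so the worst-case ratio is $1+\Theta(1/\sqrt B)$ as $B\to\infty$. Third, for additive bidders with explicitly listed types, a polynomial-time DSIC mechanism earns a $1-O(\sqrt{\ln(2B)/B})$ fraction of the optimal BIC revenue. The upper bounds need no regularity, boundedness or moment assumptions.

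## 1 Introduction

A seller of $k$ different items faces $n$ bidders with independent private valuations. She may require truthful bidding to be optimal against all opposing bids (DSIC), or only on average over truthful opposing bids (BIC). The first requirement is far more robust. How much revenue does it cost?

For one item it costs nothing [17, 16, 10]. For several items it can cost something [19, 21, 22]. Yao [20] asked how large the cost can be. Through an $n$-to-1 bidder reduction, he bounded it by a factor of 9 for additive bidders with all $nk$ values independent. The factor was later lowered to 8 [6], and a constant factor was obtained for XOS valuations over independent items [7]. These results leave open whether dominant strategies can forfeit a fixed share of the revenue even in a large market, where no single bidder takes much of any item.

The difficulty lies in the number of items. Suppose there are $B\gg\ln k$ copies of each item. One can then turn away a few random bidders, offer the others their Bayesian interim menus in sequence, and stop when any item runs out. By a union bound, this loses an $O(\sqrt{\ln(2kB)/B})$ fraction of the revenue (compare [11]). But for fixed $B$ and many items, some item may run out almost at once. Removing it from a menu can send a bidder to a much cheaper entry, which in turn changes the demand for the other items.

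We show that the number of items does not matter. For additive bidders, and for XOS bidders with independent items, the worst-case ratio of BIC to DSIC revenue is $1+\Theta(1/\sqrt B)$. In the additive case the items may be correlated in any way, although simple mechanisms then guarantee no positive fraction of the revenue [12]. Moreover, every BIC mechanism has a DSIC counterpart that nearly matches both its revenue and its welfare.

The proof has two main ideas. The first is to match entire bid profiles to entire outcomes, with the distribution of the outcome prescribed in advance. Bidders may then switch entries without disturbing the distribution of aggregate demand. The second is to let a few small random groups of bidders absorb the fluctuations in everyone else's demand. This removes a logarithm and gives the tight rate.

*Related Work:* The closest result is that of Alaei [1], whose ex ante relaxation is our benchmark. His reductions retain a $1-1/\sqrt{B+3}$ fraction of it. However, one of them yields only BIC, and the other needs budget-balanced cross monotonicity, a restriction noted in [20]. Yin [22] determines the order of the BIC–DSIC gap for unit supply and i.i.d. uniform values. Liu, Liu and Wang [15] show that the optimal DSIC revenue is #P-hard to compute even for two items. Azevedo and Budish [3] study approximate truthfulness in large markets, whereas our incentive constraints are exact.

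Distribution-preserving matchings were used by Hartline, Kleinberg and Malekian [13] and by Bei and Huang [5]. They were combined with price discounts, an idea attributed to Nisan, in [8, 18]. Those matchings treat one bidder at a time and yield BIC. Ours is implemented by VCG payments over a fixed range of lotteries, as in [9]. Lemma 4.2 is the standard duality argument of semi-discrete transport [2], and Lemma 7.2 adapts the core–tail method of [14, 4, 7].

## 2 Preliminaries

### 2.1 Basic Concepts

Item $j\in[k]$ has $b_j\ge1$ copies, and $B=\min_j b_j$. Bidder $i$ has a monotone valuation $v_i:2^{[k]}\to[0,\infty)$ with $v_i(\emptyset)=0$, and has no use for a second copy of an item. The valuations are drawn independently from arbitrary known distributions, and utilities are quasilinear. An allocation $(A_1,\dots,A_n)$ is *feasible* if each $j$ lies in at most $b_j$ of the sets.

A valuation is *additive* if $v(A)=\sum_{j\in A}v(\{j\})$. It is *XOS* if it is a maximum of nonnegative additive functions; this includes unit-demand and submodular valuations. A bidder has *independent items* if his valuation is generated by independent random variables $t^1,\dots,t^k$, with $v(A)$ depending only on $(t^j)_{j\in A}$.

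Mechanisms may be randomized and, as in [20], utilities are averaged over the mechanism's coins. A mechanism is *DSIC* if truthful reporting is optimal against all reports of the others. It is *DSIR* if truthful reporting gives nonnegative utility against all such reports. *BIC* and *BIR* require the same on average over the others' truthful reports. Let $REV$ and $REV_{\rm Bayesian}$ be the suprema of expected revenue over DSIR-DSIC and over BIR-BIC mechanisms. *Welfare* means the expected total value of the allocation.

A *contract* $(\sigma,p)$ consists of a lottery $\sigma$ over subsets of $[k]$ and a price $p$. The *null contract* gives nothing at price 0. A *family* consists of one incentive compatible, individually rational 1-bidder mechanism for each bidder. Its revenue and welfare are summed over the bidders. The family is *admissible* if the random sets $A_i$ that it assigns satisfy

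$$\sum_i\Pr\{j\in A_i\}\le b_j\qquad\text{for all }j.\tag{1}$$

The *ex ante revenue* $EA$ is the supremum of the revenues of admissible families [1].

**Lemma 2.1.** $REV\le REV_{\rm Bayesian}\le EA$, and $EA=\infty$ implies $REV=\infty$. The prices of a family can be made nonnegative without changing its lotteries or lowering its revenue.

**Proof.** The interim rules of a BIR-BIC mechanism form an admissible family with the same revenue and welfare. If $EA=\infty$, then some bidder alone yields unbounded revenue, and selling only to him is DSIR-DSIC. Finally, suppose the prices of a 1-bidder mechanism have infimum $-z<0$. By incentive compatibility every type has utility at least $z$. So $z$ is finite, and all prices can be raised by $z$. ∎

From now on we assume $0<EA<\infty$.

### 2.2 Plans and Damages

**Definition 2.1.** A *plan* $\omega$ consists of a distribution over feasible allocations and a price $p_i(\omega)\ge0$ for each bidder. We write $v_i(\omega)$ for bidder $i$'s expected value under it.

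The next definition compares the harm of taking items away from bidders with the available revenue.

**Definition 2.2.** A *damage function* measurably assigns numbers $a^j(v,A)\ge0$, with $a^j(v,A)=0$ for $j\notin A$, such that

$$v(A\setminus D)\ge v(A)-\sum_{j\in D}a^j(v,A)\qquad\text{for all }D\subseteq A.$$

Let each bidder $i$ draw a random set $A_i$ from a lottery depending on $v_i$. Write $a_i^j=a^j(v_i,A_i)$ and

$$\rho_j=\sup_{y>0}\ y\sum_i\Pr\{a_i^j>y\}.$$

For $\Gamma\ge1$, the instance is *$\Gamma$-bounded* if, for some damage function, $\sum_j\rho_j\le\Gamma\cdot EA$ whenever the sets $A_i$ satisfy Eq. 1.

For example, if no item ever has marginal value above $h$, one may take $\Gamma=\max\{1,h\sum_jb_j/EA\}$, even in the presence of complements.

## 3 Main Results

We begin with the basic mechanism. Its parameters are a finite set $\Omega$ of plans, a function $\phi:\Omega\to\mathbb R$, and a discount $\varepsilon\in(0,1]$. Define the scores

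$$s_i(v_i,\omega)=\big(v_i(\omega)-(1-\varepsilon)p_i(\omega)\big)^+,\qquad s=\sum_is_i,\qquad s_{-i}=s-s_i.$$

> **Plan Matching.** Given the reports $v$, select a plan $\omega^*$ maximizing $s(v,\omega)-\phi(\omega)$, and draw an allocation from it.
>
> Bidder $i$ is *served* if $v_i(\omega^*)\ge(1-\varepsilon)p_i(\omega^*)$. A served bidder receives his set and pays $(1-\varepsilon)p_i(\omega^*)$. The others receive nothing.
>
> In addition, each bidder $i$ pays the nonnegative amount
> $$\max_{\omega\in\Omega}\,[s_{-i}(v,\omega)-\phi(\omega)]-[s_{-i}(v,\omega^*)-\phi(\omega^*)].$$

Our first theorem says that this mechanism can imitate any rule for choosing plans, truthful or not, under which the bidders have little regret.

**Theorem 1 [Matching Theorem].** *Let $\omega^\circ=\omega^\circ(v)$ be a plan taking finitely many values. Let $u_i(v_i)\ge\max\{0,\,v_i(\omega)-p_i(\omega)\}$ for each of these values $\omega$. Define*

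$$R^\circ=E\sum_ip_i(\omega^\circ),\qquad W^\circ=E\sum_iv_i(\omega^\circ),\qquad L=E\sum_i\big[u_i(v_i)-v_i(\omega^\circ)+p_i(\omega^\circ)\big],$$

*and suppose $L<\infty$. For each $\varepsilon\in(0,1]$ there is a DSIR-DSIC Plan Matching mechanism, whose plans are values of $\omega^\circ$, such that:*

*(a) $\omega^*$ has the same distribution as $\omega^\circ$;*

*(b) the revenue is at least $(1-\varepsilon)(R^\circ-L/\varepsilon)$;*

*(c) the welfare is at least $W^\circ-(1-\varepsilon)L/\varepsilon$.*

We apply Theorem 1 to the plans obtained by running 1-bidder mechanisms side by side and cutting off excess demand. Doing so in several random groups of bidders gives the $n$-to-1 reduction. Below, $C$ denotes a universal constant, which may change between statements.

**Theorem 2.** *Every $\Gamma$-bounded instance satisfies*

$$REV\ \ge\ \max\Big\{\frac1{16\Gamma},\ 1-C\sqrt{\frac{\ln(2\Gamma)}{B}}\Big\}\cdot EA.$$

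In the two standard multi-item models, $\Gamma$ is a universal constant. This gives our main result.

**Theorem 3.** *Suppose that the bidders are additive, with arbitrary correlation among each bidder's item values, or that they are XOS with independent items. Then, for all $n$, $k$ and $B$,*

$$REV_{\rm Bayesian}\le EA\le\Big(1+\frac C{\sqrt B}\Big)REV.$$

**Corollary.** *In these two models, let a BIR-BIC mechanism have finite revenue $R$ and finite welfare $W$. Then a single DSIR-DSIC mechanism has revenue at least $R-C\cdot REV/\sqrt B$ and welfare at least $W-C\cdot REV/\sqrt B$.*

The rate cannot be improved, even when all $nk$ values are i.i.d.

**Theorem 4.** *Take two items with $B$ copies each, and $2B$ additive bidders whose values are independent and uniform on $\{1,2\}$. For all sufficiently large $B$,*

$$REV_{\rm Bayesian}\ge\Big(1+\frac1{30\sqrt B}\Big)REV.$$

We do not claim that the mechanism of Theorem 3 is efficiently computable. At a slightly worse rate, linear programming suffices.

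**Theorem 5.** *For additive bidders, each given by an explicit list of types and probabilities, there is a polynomial-time DSIR-DSIC mechanism with revenue at least $\big(1-C\sqrt{\ln(2B)/B}\big)EA$.*

Randomization is necessary in Theorem 3 for every $B$, already with one bidder and two correlated items [12]. We have not optimized the constants. Sections 4–9 prove the theorems in order, and the Appendix proves two auxiliary lemmas.

## 4 Theorem 1: Matching Profiles to Plans

**Lemma 4.1.** Plan Matching is DSIR-DSIC for every $\phi$ and every tie-breaking rule.

**Proof.** Fix the other reports, and let $h_i=\max_\omega[s_{-i}(v,\omega)-\phi(\omega)]$. Suppose that bidder $i$ has valuation $v_i$ and that his report leads to the plan $\omega$. Whether or not he is served, his utility is at most

$$s_i(v_i,\omega)+s_{-i}(v,\omega)-\phi(\omega)-h_i.$$

A truthful report gives him exactly the maximum of this expression over $\omega$. The maximum is nonnegative because $s_i\ge0$. ∎

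Let $\mu$ be the distribution of $\omega^\circ$, and let $\Omega$ be its support.

**Lemma 4.2.** For some $\phi$ and some randomized tie-breaking rule, $\omega^*$ has distribution $\mu$.

**Proof.** Define

$$g(\phi)=E\Big[\max_\omega\big(s(v,\omega)-\phi(\omega)\big)-\max_\omega s(v,\omega)\Big]+\sum_\omega\mu(\omega)\phi(\omega).$$

The bracket is at most $\|\phi\|_\infty$ in absolute value. Thus $g$ is finite and continuous, and it is unchanged when a constant is added to $\phi$.

Normalize $\min\phi=0$, and let $X=\max_\omega s(v,\omega)-\min_\omega s(v,\omega)$. Then

$$g(\phi)\ge\|\phi\|_\infty\min_\omega\mu(\omega)-E\min\{X,\|\phi\|_\infty\}.$$

By dominated convergence, $E\min\{X,x\}=o(x)$ as $x\to\infty$. So $g$ has a minimizer $\phi$.

Let $Q(v)$ be the set of plans maximizing $s(v,\cdot)-\phi$. For $D\subseteq\Omega$, dominated convergence shows that the one-sided derivative of $g$ in the direction $-\mathbf 1_D$ is

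$$\Pr\{Q(v)\cap D\ne\emptyset\}-\mu(D).$$

This is nonnegative for every $D$, which is Hall's condition. Hence the distribution of $Q(v)$ can be coupled with $\mu$ so that the plan always lies in $Q(v)$. We break ties according to this coupling. ∎

This proves (a). For (b), let $P^*$ be the sum of $p_i(\omega^*)$ over the served bidders, and let $P^\circ=\sum_ip_i(\omega^\circ)$. By the choice of $\omega^*$,

$$s(v,\omega^*)\ \ge\ \sum_iv_i(\omega^\circ)-(1-\varepsilon)P^\circ+\phi(\omega^*)-\phi(\omega^\circ).\tag{2}$$

By the assumption on $u_i$,

$$s(v,\omega^*)\le\sum_iu_i(v_i)+\varepsilon P^*.\tag{3}$$

Combining these gives, pointwise,

$$\varepsilon P^*\ge\varepsilon P^\circ-\sum_i\big[u_i(v_i)-v_i(\omega^\circ)+p_i(\omega^\circ)\big]+\phi(\omega^*)-\phi(\omega^\circ).$$

By (a), the last two terms cancel in expectation. Therefore

$$EP^*\ge R^\circ-L/\varepsilon.\tag{4}$$

The payments total at least $(1-\varepsilon)P^*$, which proves (b).

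The served bidders have total value $s(v,\omega^*)+(1-\varepsilon)P^*$. So (c) follows from Eqs. 2 and 4. This proves Theorem 1. ∎

## 5 Trimming Excess Demand

Fix an admissible family with nonnegative prices and revenue $R\le EA$. Let $W$ be any finite number not exceeding its welfare. We first pass to finite menus.

**Lemma 5.1.** For every $\delta>0$, one can give each bidder a finite menu of contracts with nonnegative prices, including the null contract, and assign each of his types a contract from it, so that:

1. the assigned lotteries satisfy Eq. 1;
2. the total expected price is at least $R-\delta$, and the total expected value is at least $W-\delta$;
3. the total expected regret is at most $\delta$.

Here the regret of a type $v_i$ is its best utility $u_i(v_i)$ from the menu, minus the utility of its assigned contract.

**Proof.** See Note 1 in the Appendix. ∎

Each bidder independently draws a *request* $A_i$ from his assigned lottery. Assume that the instance is $\Gamma$-bounded, and let $a_i^j$ and $\rho_j$ refer to these requests. Then $\sum_j\rho_j\le\Gamma\cdot EA$.

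### 5.1 The Reduction for One Group

Let $G$ be a set of bidders, and let $c=(c_j)$ be integer capacities with $1\le c_j\le b_j$. If more than $c_j$ members of $G$ request item $j$, let only the $c_j$ requesters with the largest $a_i^j$ keep it, breaking ties by index. Given $v$, this defines a distribution over allocations to $G$. Together with the unchanged prices of the assigned contracts, it forms the *trimmed plan* $\omega^\circ(v)$.

This plan depends on $v$ only through the assigned contracts and the relative order of the numbers $a^j(v_i,A)$. So it takes finitely many values. Trimming never raises the value of a contract to any type, so the menu utilities $u_i$ satisfy the hypothesis of Theorem 1.

Let $N_j(y)$ be the number of $i\in G$ with $a_i^j>y$. The damages of the bidders who lose item $j$ add up to

$$\Delta_j(c_j)=\int_0^\infty\big(N_j(y)-c_j\big)^+dy.$$

Its expectation is finite by Lemma 5.3 below. Let $PM(G,c,\varepsilon)$ be the mechanism that Theorem 1 constructs from the trimmed plan.

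**Lemma 5.2.** Let $(G,c)$ be random, with each bidder in $G$ with probability $\beta$. Suppose that, conditionally on $(G,c)$, the valuations in $G$ have their prior joint distribution. Suppose also that $E\sum_j\Delta_j(c_j)\le\beta\lambda\cdot EA$ for some $\lambda>0$, and put $\varepsilon=\min\{1,\sqrt\lambda\}$. Then, up to an additive error of $2\delta/\varepsilon$, the mechanism $PM(G,c,\varepsilon)$ has

$$\text{revenue}\ \ge\ \beta(1-\varepsilon)(R-\varepsilon EA)\ \ge\ \beta(R-2\varepsilon EA),\qquad \text{welfare}\ \ge\ \beta\Big(W-\frac\lambda\varepsilon EA\Big).$$

**Proof.** By the definition of damages, trimming lowers the total value by at most $\sum_j\Delta_j(c_j)$. Hence, on average over $(G,c)$,

$$R^\circ\ge\beta(R-\delta),\qquad W^\circ\ge\beta(W-\delta)-\beta\lambda EA,\qquad L\le\delta+\beta\lambda EA.$$

Substitute these into Theorem 1(b) and (c). If $\lambda\le1$, then $\lambda/\varepsilon=\varepsilon$. If $\lambda>1$, then $\varepsilon=1$, and the first revenue bound says only that revenue is nonnegative. ∎

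In what follows, the number of groups and their discounts depend only on $B$ and $\Gamma$. The total error can therefore be made arbitrarily small by the choice of $\delta$, and we omit it.

### 5.2 A Bound on the Damage

Write $(c)_r=c(c-1)\cdots(c-r+1)$. The next lemma applies even when the values have infinite means.

**Lemma 5.3.** Let $G$ contain each bidder independently with probability $\beta$, independently of all valuations and requests. Fix an item $j$. Let $\mathcal E$ be an event such that, for every set $I$ of bidders and every $y>0$,

$$\Pr\{\mathcal E\mid i\in G\text{ and }a_i^j>y\text{ for all }i\in I\}\le\pi$$

whenever the condition has positive probability. Then, for all integers $1\le r\le c$,

$$E[\mathbf 1_{\mathcal E}\,\Delta_j(c)]\le\pi\beta\rho_j\,\frac{(\beta b_j)^r}{r\,(c)_r}.$$

In particular, this holds with $\pi=1$ when $\mathcal E$ is the sure event.

**Proof.** For integers $N\ge c$ we have

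$$(N+1)_{r+1}-(N)_{r+1}=(r+1)(N)_r\ge(r+1)(c)_r.$$

Summing these increments gives, for every integer $N\ge0$,

$$(N-c)^+\le\frac{(N)_{r+1}}{(r+1)(c)_r}.\tag{5}$$

Now $(N_j(y))_{r+1}$ counts ordered $(r+1)$-tuples of distinct members of $G$ with damage above $y$. By independence and the hypothesis on $\mathcal E$,

$$E\big[\mathbf 1_{\mathcal E}(N_j(y))_{r+1}\big]\le\pi\Big(\beta\sum_i\Pr\{a_i^j>y\}\Big)^{r+1}\le\pi\beta^{r+1}\min\{b_j,\rho_j/y\}^{r+1}.$$

Finally,

$$\int_0^\infty\min\{b_j,\rho_j/y\}^{r+1}dy=\rho_jb_j^r\,\frac{r+1}r.$$

The lemma now follows from Eq. 5. ∎

## 6 Proof of Theorem 2

### 6.1 A Single Group

Put each bidder in $G$ independently with probability $\beta$, and run $PM(G,b,\varepsilon)$. By Lemma 2.1, we may take $R$ arbitrarily close to $EA$.

First take $\beta=1/(4\Gamma)$. Lemma 5.3 with $r=1$ allows $\lambda=1/4$ in Lemma 5.2. This gives

$$REV\ge\frac{EA}{16\Gamma}.\tag{6}$$

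Next let $\eta=\sqrt{\ln(2\Gamma B)/B}$, and suppose $\eta<1/2$. Take $\beta=1-2\eta$ and $r=\lceil\eta B\rceil$. Since $b_j-r+1\ge(1-\eta)b_j$,

$$\frac{(\beta b_j)^r}{(b_j)_r}\le\Big(\frac{1-2\eta}{1-\eta}\Big)^r\le e^{-\eta r}\le\frac1{2\Gamma B}.$$

So $\lambda=1/B$ is allowed, and

$$REV\ge\Big(1-2\sqrt{\frac{\ln(2\Gamma B)}B}-\frac2{\sqrt B}\Big)EA.\tag{7}$$

This also holds trivially when $\eta\ge1/2$.

If $\Gamma>B^{1/8}$, then $\ln(2\Gamma B)\le9\ln(2\Gamma)$, and Eqs. 6 and 7 prove Theorem 2. If $B$ is below any fixed constant, Eq. 6 proves it for large enough $C$. We may therefore assume that $\Gamma\le B^{1/8}$ and that $B$ exceeds a sufficiently large universal constant.

### 6.2 Buffer Groups

The single-group mechanism leaves a safety margin of copies unused. We now sell that margin to small groups of bidders who are served afterwards. Set

$$\eta=B^{-1/2},\qquad K=1+\lceil2\ln B\rceil,\qquad d_j=\lfloor\eta b_j\rfloor,\qquad m_j=b_j-2Kd_j.$$

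For large $B$ we have $2K\eta<1$ and $d_j\ge\eta b_j/2$. The discounts $\varepsilon_0,\dots,\varepsilon_K$ are specified in the analysis.

> **Buffered Plan Matching.**
>
> 1. Independently assign each bidder to the main group $G_0$ with probability $1-2K\eta$, and to each buffer group $G_1,\dots,G_K$ with probability $2\eta$.
> 2. Run $PM$ on $G_0$ with capacities $m_j+Kd_j$ and discount $\varepsilon_0$. Let $Z_j$ be the number of copies of $j$ in the allocation drawn from the selected plan, counting those of unserved bidders.
> 3. For $\ell=1,\dots,K$, call item $j$ *short* for $G_\ell$ if $Z_j>m_j+(\ell-1)d_j$. Run $PM$ on $G_\ell$ with discount $\varepsilon_\ell$, with capacity $d_j$ for short items and $2d_j$ for the others.

**Lemma 6.1.** Buffered Plan Matching is feasible and DSIR-DSIC.

**Proof.** Suppose $j$ is short for exactly $t$ groups. Then $Z_j\le m_j+td_j$. For $t<K$ this holds because $j$ is not short for $G_{t+1}$, and for $t=K$ it is the capacity in Step 2. So the number of copies used is at most

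$$m_j+td_j+td_j+2(K-t)d_j=b_j.$$

No bidder's report affects the partition or the capacities of his own group. Hence Lemma 4.1 applies to every bidder. ∎

**Lemma 6.2.** Lemma 5.2 applies to $G_0$ with $\lambda_0=1/B$.

**Proof.** The capacity is $c_j=b_j-Kd_j\ge(1-K\eta)b_j$. Take $r=\lceil\eta B\rceil$, so that $c_j-r+1\ge(1-(K+1)\eta)b_j$. With $\beta=1-2K\eta$,

$$\frac{(\beta b_j)^r}{(c_j)_r}\le\Big(\frac{1-2K\eta}{1-(K+1)\eta}\Big)^r\le\big(1-(K-1)\eta\big)^r\le e^{-(K-1)}\le B^{-2}.$$

Now use Lemma 5.3 and $\Gamma\le B$. ∎

**Lemma 6.3.** For $1\le\ell\le K$, Lemma 5.2 applies to $G_\ell$ with

$$\lambda_\ell=\Gamma\big(16B^{-1/4}+4e^{-(\ell-1)^2/8}\big).$$

**Proof.** Here $\beta=2\eta$. Given the partition, the valuations and requests of $G_\ell$ are independent of $Z$. The damage on item $j$ is at most

$$\Delta_j(2d_j)+\mathbf 1\{j\text{ is short for }G_\ell\}\,\Delta_j(d_j).$$

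We bound the two terms in turn.

*First term.* Put $x=\beta b_j\ge2\sqrt B$ and $r=\lfloor\sqrt x\rfloor$. For large $B$ we have $r\ge B^{1/4}$ and $\sqrt x\ge4$. Also $2d_j-r+1\ge x-2\sqrt x$. Hence

$$\frac{x^r}{(2d_j)_r}\le\Big(1-\frac2{\sqrt x}\Big)^{-\sqrt x}\le16.$$

By Lemma 5.3, the first term has expectation at most $16\beta\rho_jB^{-1/4}$.

*Second term.* Let $Y_j$ be the number of members of $G_0$ who request $j$. By Theorem 1(a), given the partition, $Z_j$ has the same distribution as $\min\{Y_j,m_j+Kd_j\}$. Both variables are conditionally independent of the valuations and requests of $G_\ell$. In computing the expectation, we may therefore replace the event that $j$ is short by

$$\mathcal E=\{Y_j>m_j+(\ell-1)d_j\}.$$

Over the random partition, valuations and requests, $Y_j$ is a sum of independent indicators, one per bidder. Its mean is at most $(1-2K\eta)b_j\le m_j$. The Chernoff bound gives

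$$\Pr(\mathcal E)\le\exp\Big(-\frac{(\ell-1)^2d_j^2}{2m_j+(\ell-1)d_j}\Big)\le\exp\Big(-\frac{(\ell-1)^2d_j^2}{2b_j}\Big)\le e^{-(\ell-1)^2/8}.$$

Now condition on certain bidders lying in $G_\ell$ and having damage above $y$. Their indicators in $Y_j$ become zero, and the other indicators keep their joint distribution. So the probability of $\mathcal E$ does not increase. Lemma 5.3 with $r=1$ and $\beta b_j/d_j\le4$ bounds the expectation of the second term by $4\beta\rho_je^{-(\ell-1)^2/8}$.

Summing over $j$ proves the lemma. ∎

Set $\varepsilon_\ell=\min\{1,\sqrt{\lambda_\ell}\}$ for $0\le\ell\le K$, so that $\varepsilon_0=\eta$. The group probabilities add up to 1. By Lemma 5.2, the total revenue is at least

$$R-2\eta\Big(1+2\sum_{\ell=1}^K\varepsilon_\ell\Big)EA.\tag{8}$$

Since $\Gamma\le B^{1/8}$,

$$\sum_{\ell=1}^K\varepsilon_\ell\le4KB^{-1/16}+\sum_{t\ge0}\min\{1,2\sqrt\Gamma\,e^{-t^2/16}\}=O\big(\sqrt{\ln(2\Gamma)}\big).\tag{9}$$

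Indeed, $KB^{-1/16}$ is bounded. With $t_0=4\sqrt{\ln(2\sqrt\Gamma)}$, at most $t_0+1$ terms have $t<t_0$, and each later term is at most $e^{-(t-t_0)^2/16}$.

Letting $R\to EA$ in Eq. 8 completes the proof of Theorem 2. ∎

## 7 The Revenue Cost of Dominant Strategies

**Lemma 7.1.** Every instance with additive bidders is 1-bounded.

**Proof.** Take $a^j(v,A)=v(\{j\})$ for $j\in A$. Fix sets $A_i$ satisfying Eq. 1, and fix thresholds $y_j>0$. Let $q_{ij}=\Pr\{a_i^j>y_j\}$ and

$$\kappa_{ij}=q_{ij}/\Pr\{v_i(\{j\})>y_j\}\le1,$$

with $0/0=0$. Separately for each $j$, offer bidder $i$ a probability $\kappa_{ij}$ of getting item $j$, at price $\kappa_{ij}y_j$. He accepts when $v_i(\{j\})>y_j$.

This family gives $j$ to $i$ with probability $q_{ij}\le\Pr\{j\in A_i\}$, so it is admissible. Its revenue $\sum_jy_j\sum_iq_{ij}$ is therefore at most $EA$. Take the supremum over the thresholds. ∎

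**Lemma 7.2.** Every instance with XOS bidders with independent items is 32-bounded.

**Proof.** See Note 2 in the Appendix. ∎

In both models, Theorem 2 now gives $REV\ge EA/512$ and $REV\ge(1-C'/\sqrt B)EA$ for a universal $C'$. Use the second bound when $\sqrt B\ge2C'$, and the first otherwise. Together with Lemma 2.1, this proves Theorem 3. ∎

**Proof of the Corollary.** Since $EA\le512\,REV$, it suffices to bound both losses by $O(EA/\sqrt B)$. If $B$ is below a universal constant, use the VCG mechanism, which has optimal welfare and nonnegative revenue.

Otherwise, apply Section 6.2 with $\Gamma=32$ to the interim rules of the given mechanism, after making the prices nonnegative. Eqs. 8 and 9 bound the loss of revenue. Since $\lambda_\ell\le640$, we have $\lambda_\ell/\varepsilon_\ell\le640\,\varepsilon_\ell$. By Lemma 5.2 and Eq. 9, the loss of welfare is at most

$$\eta\Big(1+1280\sum_{\ell=1}^K\varepsilon_\ell\Big)EA=O(EA/\sqrt B).\qquad∎$$

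## 8 A Lower Bound in the I.I.D. Case

We now prove Theorem 4. The instance is a multi-unit version of an example of Yao [21].

Let $H_j$ be the number of bidders with value 2 for item $j$, and let $S_j=(B-H_j)^+$ be the number of spare copies. The variables $H_1,H_2$ are independent, with distribution $\mathrm{Bin}(2B,1/2)$. Put

$$T=2\sum_{j=1}^2E\min\{B,H_j\}.$$

Call the types $(1,2)$ and $(2,1)$ *mixed*. We show that a Bayesian seller can earn roughly the average of $S_1$ and $S_2$ beyond $T$, while a dominant-strategy seller earns roughly at most their minimum.

**Lemma 8.1.** $REV_{\rm Bayesian}\ge T+ES_1-14$.

**Proof.** Give the copies of item $j$ first to the bidders with value 2 for it, and then to the mixed bidders with value 1 for it. Ration uniformly within each class, and give nothing to type $(1,1)$.

Let $x$ and $z$ be the interim winning probabilities of the two classes. Then $z\le x$: a bidder can win in the second class only against profiles at which he would surely win in the first. Charge $0$ to type $(1,1)$, $2x+z$ to a mixed type, and $4x-z$ to type $(2,2)$. The interim utilities are:

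| true type | report $(1,1)$ | report $(2,1)$ | report $(1,2)$ | report $(2,2)$ |
|---|---|---|---|---|
| $(1,1)$ | $0$ | $-x$ | $-x$ | $z-2x$ |
| $(2,1)$ | $0$ | $0$ | $z-x$ | $z-x$ |
| $(2,2)$ | $0$ | $z$ | $z$ | $z$ |

Type $(1,2)$ is symmetric to $(2,1)$. So the mechanism is BIR-BIC.

Let $M\sim\mathrm{Bin}(2B,1/4)$ count the bidders of type $(1,2)$. Then $nx/2=E\min\{B,H_j\}$ and $nz/4=E\min\{S_1,M\}$. The revenue is

$$n(2x+z/4)=T+E\min\{S_1,M\}.$$

By Chebyshev's inequality,

$$E(S_1-M)^+\le B\big(\Pr\{S_1>B/4\}+\Pr\{M<B/4\}\big)\le8+6.\qquad∎$$

**Lemma 8.2.** $REV\le T+E\min\{S_1,S_2\}+O(B^{1/4})$.

**Proof.** Fix a DSIR-DSIC mechanism, a bidder, and the reports of the others. Let $q^j(t)$ and $u(t)$ be this bidder's winning probabilities and utility at type $t$. The constraints imply

$$u(1,1)\ge0,\quad u(2,1)\ge q^1(1,1),\quad u(1,2)\ge q^2(1,1),\quad u(2,2)\ge\max\{q^2(2,1),q^1(1,2)\}.$$

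Payment equals value minus utility. So his payments, summed over the four equally likely types, are at most

$$2\sum_t\sum_{j:\,t^j=2}q^j(t)+\min\{q^2(2,1),q^1(1,2)\}.$$

Bound the minimum by $q^1(1,2)$ if, among the other bidders, at least as many have value 2 for item 1 as for item 2. Otherwise bound it by $q^2(2,1)$.

The revenue is thus at most an expected total credit. A copy of $j$ given to a bidder of value 2 earns credit 2. A copy given to a bidder of value 1 earns at most 1, and earns nothing unless $H_j\ge H_{3-j}-1$. By feasibility, the credit on item $j$ is at most

$$2\min\{B,H_j\}+S_j\,\mathbf 1\{H_j\ge H_{3-j}-1\}.$$

If $|H_1-H_2|\ge2$, the indicator is 1 only for the item with the larger $H_j$, and for that item $S_j=\min\{S_1,S_2\}$.

The event $|H_1-H_2|\le1$ has probability $O(B^{-1/2})$, because $H_1-H_2+2B\sim\mathrm{Bin}(4B,1/2)$. Also $ES_j^2\le B/2$. By the Cauchy–Schwarz inequality, the spare copies contribute $O(B^{1/4})$ on this event. ∎

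Since $\Pr\{S_2=0\}\ge1/2$, independence and the central limit theorem give

$$ES_1-E\min\{S_1,S_2\}\ge\tfrac12ES_1=(1+o(1))\frac{\sqrt B}{4\sqrt\pi}.$$

As $REV\le4B$ and $16\sqrt\pi<30$, Theorem 4 follows from Lemmas 8.1 and 8.2. ∎

## 9 A Polynomial-Time Implementation

We now prove Theorem 5. The single-group mechanism of Section 6.1 does not need to control the distribution of $\omega^*$. So we can take $\phi=0$ and enlarge $\Omega$ to a polytope.

For additive bidders, only the marginal winning probabilities matter. With explicit type lists, an optimal admissible family with nonnegative prices is the solution of a linear program of polynomial size. Let $(x_{ie},p_{ie})$, with $x_{ie}\in[0,1]^k$, be the entries of bidder $i$'s menu.

Sample $G$ and choose $\varepsilon$ as for Eq. 7 with $\Gamma=1$. Round $\eta$ and $\varepsilon$ up to dyadic rationals, by a factor of at most 2. For bounded $B$ the claim is trivial, so we may assume that both remain below $1/2$.

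Let $\Omega$ consist of the plans for $G$ whose marginals $y_i$ and prices $p_i$ satisfy, for some weights $z_{ie}\ge0$,

$$\sum_ez_{ie}\le1,\qquad0\le y_i\le\sum_ez_{ie}x_{ie},\qquad p_i=\sum_ez_{ie}p_{ie},\qquad\sum_{i\in G}y_i^j\le b_j.$$

Such marginals can be realized item by item. Lay intervals of lengths $y_i^j$ end to end, and select the intervals hit by a uniformly shifted copy of the integers.

Any bidder's variables can be set to zero. Hence an optimum of the linear program that maximizes $\sum_{i\in G}(v_i\cdot y_i-(1-\varepsilon)p_i)$ also maximizes $s$. The maxima in the payments are linear programs of the same kind. Thus Plan Matching over $\Omega$ runs in polynomial time.

Lemma 4.1 needs only that the maxima are attained. The trimmed plan lies in $\Omega$, and every plan in $\Omega$ satisfies $v_i\cdot y_i-p_i\le u_i(v_i)$. So Eqs. 2–4 hold with $\phi=0$, and the derivation of Eq. 7 applies. This proves Theorem 5. ∎

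## Appendix

**Note 1: Proof of Lemma 5.1**

Let $\delta'>0$ be small. Mix every contract of the family with the null contract, giving the latter weight $\delta'$. This preserves incentive compatibility and individual rationality. It lowers the expected demand for $j$ to at most $(1-\delta')b_j$.

Call a type *small* if $v_i([k])\le h$. By monotone convergence, we can choose $h$ so that:

- the expected number of bidders who are not small is at most $\delta'/2$;
- the small types account for expected price at least $(1-\delta')R-\delta'$, and for expected value at least $(1-\delta')W-\delta'$.

The contracts of small types have prices in $[0,h]$, so they form a bounded subset of a finite-dimensional space. For each bidder, choose a finite $\gamma$-net of this subset in the $\ell_1$ norm, consisting of members of the subset. Add the null contract to obtain his menu. Assign each small type a net point within $\gamma$ of its own contract. Assign every other type its favorite entry.

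The other types have no regret. A small type weakly preferred its own contract to every entry of the menu, so its regret is at most $\gamma(h+1)$. Its price and its item probabilities change by at most $\gamma$, and its value by at most $\gamma h$.

The expected demand for $j$ is at most $(1-\delta')b_j+n\gamma+\delta'/2$. This is at most $b_j$ if $n\gamma\le\delta'/2$. Choosing first $\delta'$ and then $\gamma$ small enough proves the lemma. ∎

**Note 2: Proof of Lemma 7.2**

For a vector $z$ and a set $D$, write $z(D)=\sum_{j\in D}z_j$. If $v$ is XOS, then for each $A$ there is a vector $a\ge0$, supported on $A$, with $a(A)=v(A)$ and $a(D)\le v(D)$ for all $D\subseteq A$. Take the lexicographically largest such vector as the damage function.

As a function of a real supply vector in $[0,\infty)^k$, the ex ante revenue is nondecreasing. It is concave because families can be mixed, and finite because they can be scaled down. So it has a supergradient $\gamma\ge0$ at the interior point $b$.

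Regard $\gamma_j$ as a production cost for item $j$. Let $\Pi_i\ge0$ be the supremum of the expected profit from bidder $i$ alone. A family with revenue $R'$ and expected demand $q$ satisfies $R'\le EA+\gamma\cdot(q-b)$. Hence

$$\gamma\cdot b+\sum_i\Pi_i\le EA.\tag{A1}$$

Fix sets $A_i$ satisfying Eq. 1, and fix thresholds $y_j>0$. Let $w_j=y_j/2$ and $J=\{j:\gamma_j\le w_j\}$. Items outside $J$ satisfy

$$\sum_{j\notin J}y_j\sum_i\Pr\{a_i^j>y_j\}\le2\gamma\cdot b.\tag{A2}$$

Now fix a bidder and drop his index. Call $D\subseteq J$ *good* if $v(D')\ge y(D')$ for all $D'\subseteq D$. The set $U=\{j\in J:a^j>y_j\}$ is good. For $I\subseteq J$, let $f(I)$ be the maximum of $w(D)$ over good sets $D\subseteq I$.

Let $\pi_j=\Pr\{v(\{j\})\ge y_j\}$; these events are independent. Order $J$ by decreasing $w_j$, and let $I$ be the longest prefix with $\sum_{j\in I}\pi_j\le1/2$. In the menus below, the bidder buys whenever some offer gives him nonnegative utility.

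**Fact 1.** $Ef(I)\le2\Pi$.

**Proof.** Let the bidder buy at most one item $j\in I$, at price $y_j$. With probability at least $\pi_j/2$, item $j$ is the only acceptable one, and its sale gives profit at least $w_j$. All sales are profitable. Hence $\Pi\ge\frac12\sum_{j\in I}w_j\pi_j\ge\frac12Ef(I)$. ∎

**Fact 2.** $Ef(J\setminus I)\le14\Pi$.

**Proof.** Write $f=f(J\setminus I)$, and assume $Ef>0$. Let $\tau$ be the weight of the first item after $I$, and add this item to the menu of Fact 1. A sale now occurs with probability at least $1-e^{-1/2}>1/3$, and gives profit at least $\tau$. So $\tau\le3\Pi$.

For $j\in J\setminus I$, let $f_j=f((J\setminus I)\setminus\{j\})$, which does not depend on $t^j$. Subsets of good sets are good. So if $D$ attains $f$, then $0\le f-f_j\le w_j\mathbf 1\{j\in D\}$. The Efron–Stein inequality gives

$$\mathrm{Var}(f)\le\sum_{j\in J\setminus I}E(f-f_j)^2\le\tau Ef.$$

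Offer each nonempty $D\subseteq J\setminus I$ at price $\gamma(D)+Ef/2$. A good set has $v(D)-\gamma(D)\ge w(D)$, so the bidder buys whenever $f\ge Ef/2$. By Chebyshev's inequality,

$$\Pi\ge\frac{Ef}2\Big(1-\frac{4\tau}{Ef}\Big).$$

Thus $Ef\le2\Pi+4\tau\le14\Pi$. ∎

By Facts 1 and 2, $E\,y(U)=2E\,w(U)\le32\Pi$. Summing over the bidders and using Eqs. A2 and A1, we obtain

$$\sum_jy_j\sum_i\Pr\{a_i^j>y_j\}\le2\gamma\cdot b+32\sum_i\Pi_i\le32\,EA.$$

Taking the supremum over the thresholds proves Lemma 7.2. ∎

## References

[1] S. Alaei. Bayesian combinatorial auctions: expanding single buyer mechanisms to many buyers. FOCS 2011. arXiv:1106.0961.

[2] F. Aurenhammer, F. Hoffmann and B. Aronov. Minkowski-type theorems and least-squares clustering. *Algorithmica*, 1998.

[3] E. Azevedo and E. Budish. Strategy-proofness in the large. *Review of Economic Studies*, 2019.

[4] M. Babaioff, N. Immorlica, B. Lucier and S. M. Weinberg. A simple and approximately optimal mechanism for an additive buyer. FOCS 2014.

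[5] X. Bei and Z. Huang. Bayesian incentive compatibility via fractional assignments. SODA 2011.

[6] Y. Cai, N. Devanur and S. M. Weinberg. A duality based unified approach to Bayesian mechanism design. STOC 2016.

[7] Y. Cai and M. Zhao. Simple mechanisms for subadditive buyers via duality. STOC 2017.

[8] C. Daskalakis and S. M. Weinberg. Symmetries and optimal multi-dimensional mechanism design. EC 2012.

[9] S. Dobzinski and S. Dughmi. On the power of randomization in algorithmic mechanism design. FOCS 2009.

[10] A. Gershkov, J. Goeree, A. Kushnir, B. Moldovanu and X. Shi. On the equivalence of Bayesian and dominant strategy implementation. *Econometrica*, 2013.

[11] M. Hajiaghayi, R. Kleinberg and T. Sandholm. Automated online mechanism design and prophet inequalities. AAAI 2007.

[12] S. Hart and N. Nisan. The menu-size complexity of auctions. EC 2013.

[13] J. Hartline, R. Kleinberg and A. Malekian. Bayesian incentive compatibility via matchings. SODA 2011.

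[14] X. Li and A. C.-C. Yao. On revenue maximization for selling multiple independently distributed items. *PNAS*, 2013.

[15] B. Liu, Z. Liu and Z. Wang. Optimal multi-item auctions with i.i.d. values. arXiv:2610.11051, 2026.

[16] A. Manelli and D. Vincent. Bayesian and dominant-strategy implementation in the independent private-values model. *Econometrica*, 2010.

[17] R. Myerson. Optimal auction design. *Mathematics of Operations Research*, 1981.

[18] A. Rubinstein and S. M. Weinberg. Simple mechanisms for a subadditive buyer and applications to revenue monotonicity. EC 2015.

[19] P. Tang and Z. Wang. Optimal auctions for negatively correlated items. EC 2016.

[20] A. C.-C. Yao. An $n$-to-1 bidder reduction for multi-item auctions and its applications. SODA 2015. arXiv:1406.3278.

[21] A. C.-C. Yao. Dominant-strategy versus Bayesian multi-item auctions: maximum revenue determination and comparison. EC 2017.

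[22] Z. Yin. Optimal multi-item auctions and the cost of dominant strategies. arXiv:2612.20462, 2026.
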